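\documentclass[11pt]{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{theoremA}{Theorem A}
\newtheorem*{theoremB}{Theorem B}
\newtheorem*{theoremC}{Theorem C}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathbb Q}
\newcommand{\one}{\mathbf 1}
\newcommand{\SAF}{\operatorname{SAF}}
\newcommand{\col}{\operatorname{col}}
\newcommand{\cqd}{\hfill$\square$}

\title[Interval exchanges with restrictions]{Instability of minimal interval exchanges with Lagrangian restrictions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Dynnikov and Skripchenko conjectured that minimality of an interval exchange transformation is unstable under integral linear restrictions that contain a Lagrangian subspace. This is proved here, in every genus, for all permutations with simple singularities and all restrictions on the translation lengths: an open dense set of parameters has a stable periodic orbit. The corresponding statement for smooth closed $1$-forms on surfaces follows with no hypothesis on the singularities. Moreover, it is shown that the decomposition into invariant components is locally constant on an open dense set, where no minimal component has zero Sah--Arnoux--Fathi invariant. Finally, an example shows that a multiple singularity can rule out periodic orbits at all generic parameters. The conjecture for arbitrary permutations and restrictions remains open.
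\end{abstract}

\maketitle

\section{Introduction}

This article concerns interval exchange transformations (IETs) whose lengths satisfy prescribed linear equations with integer coefficients. Such equations are called \emph{restrictions}. They appear whenever an IET comes from a surface with extra structure, such as a plane section of a periodic surface or the orientation cover of a non-orientable surface.

Without restrictions, almost every irreducible IET is minimal \cite{Ke}. With restrictions this can fail completely. Nogueira \cite{No} proved that almost every IET with flips has a periodic orbit, and the orientation covers of these maps form families of oriented IETs with restrictions. Dynnikov and Skripchenko \cite{DS} proposed a general explanation. They call the restrictions \emph{rich} if they contain a Lagrangian subspace of the homology of the suspension surface, and they conjectured that minimality is unstable exactly in that case. They proved stability for uniquely ergodic maps whose restrictions are not rich, and they supported the instability statement by examples.

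We prove the instability statement in Theorem A for the families in which the singularities are simple and free to move. In Theorem B we describe the typical invariant components in such families, rich or not. Its proof follows the scheme that Nogueira, Pires and Troubetzkoy \cite{NPT} used for IETs with flips: apply Rauzy induction until the map splits, read off the components, and argue by induction on the number of intervals. Their scheme needs a theorem that forces the splitting. For them it is Nogueira's theorem, and here it is Theorem A. In Theorem C we show that the periodic orbits of Theorem A need not exist when there is a multiple singularity.

\section{Statement of the results}

Let $\pi$ be a permutation of $\{1,\dots,n\}$ and let $\lambda\in\R^n$ have positive coordinates. Put $x_j=\lambda_1+\dots+\lambda_j$, so that $x_0=0$, and $I_i=[x_{i-1},x_i)$. The IET $T_\lambda$ translates $I_i$ by
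$$
w_i=(\Omega\lambda)_i=\sum_{\pi(j)<\pi(i)}\lambda_j-\sum_{j<i}\lambda_j .
$$
The matrix $\Omega$ is antisymmetric, and we write $\omega(a,b)=a\cdot\Omega b$. The permutation $\pi$ is \emph{irreducible} if it preserves no set $\{1,\dots,k\}$ with $1\le k<n$.

A \emph{family} is a pair $(\pi,V)$, where $V\subset\R^n$ is a rational subspace whose set $\Lambda(V)$ of positive vectors is non-empty. A point $\lambda\in\Lambda(V)$ is \emph{generic} if every rational linear form that vanishes at $\lambda$ vanishes on $V$. Almost every point of $\Lambda(V)$ is generic.

The family is \emph{rich} if $\omega$ vanishes on $V\times V$. Since $\omega$ is the intersection form of the suspension surface, this is the Lagrangian condition of \cite{DS}. It can also be expressed through the Sah--Arnoux--Fathi invariant
$$\SAF(T_\lambda)=\sum_i\lambda_i\wedge w_i\in\R\wedge_\Q\R .$$
Write a generic $\lambda$ as $\sum_a t_av_a$ in a rational basis of $V$. The $t_a$ are rationally independent and $\SAF(T_\lambda)=\sum_{a,b}\omega(v_a,v_b)\,t_a\wedge t_b$. Hence
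\begin{equation}\label{saf}
\text{for generic }\lambda,\qquad \SAF(T_\lambda)=0\iff(\pi,V)\text{ is rich.}
\end{equation}

Set $\pi(0)=0$ and $\pi(n+1)=n+1$. Following Veech \cite{Ve}, define a permutation $\sigma$ of $\{0,\dots,n\}$ by
$$\sigma(j)=\pi^{-1}\big(\pi(j)+1\big)-1 .$$
We call $1,\dots,n-1$ the \emph{interior} indices. For irreducible $\pi$, a cycle of $\sigma$ with $m$ interior indices corresponds to a singularity of order $m-1$ of the suspension. Thus $m=1$ is a marked point and $m=2$ is a simple saddle. If $S$ is a union of cycles of $\sigma$, define $b_S\in\Z^n$ by
$$b_S(i)=\one_S(i)-\one_S(i-1).$$
We say that $(\pi,V)$ is a \emph{Morse family} if every cycle $S$ of $\sigma$ has at most two interior indices, and $b_S\in V$ whenever $S$ has two.

The vectors $b_S$ lie in $\ker\Omega$ (Lemma \ref{kernel}). So the second requirement holds whenever the restrictions are equations in the translation lengths $w_1,\dots,w_n$. The first holds for all permutations of the principal stratum, in every genus and with any number of marked points.

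The domain of an IET is a finite union of periodic and minimal components \cite{NPT}. Here a \emph{periodic component} is the set of points whose itinerary is a shift of a given periodic sequence. The invariant of a component $O$ is $\SAF(O)=\sum_i|O\cap I_i|\wedge w_i$.

We say that the decomposition is \emph{constant} on an open set $U\subset\Lambda(V)$ if the domain of $T_\lambda$, $\lambda\in U$, is partitioned into sets $O_1(\lambda),\dots,O_N(\lambda)$ such that:
\begin{itemize}
\item each $O_k(\lambda)\cap I_i$ is a union of a fixed finite number of non-empty intervals whose endpoints are linear functions of $\lambda$;
\item each $O_k(\lambda)$ is either a periodic component for all $\lambda\in U$, or a minimal component for all generic $\lambda\in U$.
\end{itemize}
In the terminology of \cite{NPT}, the periodic components are then stable and the minimal components are robust, relative to $V$. We denote their numbers by $n_{\rm per}$ and $n_{\rm min}$.

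We can now state the results.

\begin{theoremA}
Let $(\pi,V)$ be a rich Morse family with $\pi$ irreducible. The parameters $\lambda$ for which $T_\lambda$ has a periodic orbit that persists on a neighborhood of $\lambda$ in $V$ form an open dense subset of $\Lambda(V)$. In particular, the minimal parameters are nowhere dense, and no minimal IET of the family is stable.
\end{theoremA}

For smooth forms the Morse condition can be achieved by a perturbation, so it disappears from the statement.

\begin{corollary}\label{forms}
Let $M$ be a closed connected oriented surface and let $H\subset H^1(M;\R)$ be a rational subspace on which the cup product vanishes. Among the smooth closed $1$-forms with class in $H$, those that have a regular closed leaf annihilated by $H$ form a $C^\infty$-open and dense set.
\end{corollary}

\begin{theoremB}
Let $(\pi,V)$ be a Morse family. Every non-empty open subset of $\Lambda(V)$ contains a non-empty open set $U$ on which the decomposition is constant, and such that every minimal component of $T_\lambda$ has non-zero invariant $\SAF$ for generic $\lambda\in U$. If the family is rich and $\pi$ is irreducible, then $n_{\rm per}\ge1$ and $n_{\rm min}\ne1$ on $U$.
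\end{theoremB}

Rich families do contain minimal maps, the first example being that of Arnoux and Yoccoz \cite{AY}. Instability was known in several special situations:
\begin{itemize}
\item for families of dimension two, see \cite{Bo,Mc};
\item for plane sections of surfaces embedded in the $3$-torus, by Zorich \cite{Zo} and Dynnikov \cite{Dy};
\item for the full families coming from non-orientable surfaces \cite{No,DN};
\item along the deformation of the Arnoux--Yoccoz surfaces studied by Hooper and Weiss \cite{HW}.
\end{itemize}
Theorem A assumes no embedding, no symmetry, and no bound on the genus or on $\dim V$. For instance, Corollary \ref{forms} applies to $H=f^*H^1(\mathbb T^d;\R)$ for every null-homologous map $f:M\to\mathbb T^d$. It does not replace the results above, some of which keep the saddles fixed or give information on measure. An analogous open and dense statement for interval translation maps was recently proved in \cite{DSS}.

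Two ideas in the proof of Theorem A are classical. Zorich \cite{Zo} found persistent closed leaves by starting from a rational direction. Joining the components of a multicurve by bands goes back at least to \cite{MP}. We use the fact that all the necessary bands can be produced by moving the saddles a distance that is negligible compared with the denominator of the parameter.

The hypothesis on $\sigma$ cannot simply be deleted from Theorem A.

\begin{theoremC}
For $\pi=(6,5,4,3,2,1)$ there is a rich family $(\pi,V)$, with $V\supset\ker\Omega$, in which no generic IET has a periodic orbit.
\end{theoremC}

This is not a counterexample to the conjecture, since these maps may have several minimal components. We do not prove the conjecture for multiple singularities, or for restrictions that tie the saddles to each other, and we make no claim about Lebesgue measure.

\section{Counting cycles}

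The goal of this section is Theorem A. Its proof takes place among integer length vectors, for which an IET is a finite permutation.

\begin{lemma}\label{kernel}
If $S$ is a union of cycles of $\sigma$, then $\Omega b_S=0$.
\end{lemma}

\begin{proof}
Let $y_k=\sum_{\pi(j)\le k}\lambda_j$, so that $w_i=y_{\pi(i)}-x_i$. Evaluate these linear forms at $b_S$. We get $x_i=\one_S(i)-\one_S(0)$. If $i=\pi^{-1}(k)$, then $i-1=\sigma(\pi^{-1}(k-1))$, and therefore
$$y_k-y_{k-1}=b_S(i)=\one_S(\pi^{-1}(k))-\one_S(\pi^{-1}(k-1)).$$
Summing gives $y_{\pi(i)}=\one_S(i)-\one_S(0)=x_i$.
\end{proof}

The \emph{visit vector} $c\in\Z^n$ of a periodic orbit counts its points in each $I_i$. The total displacement along the orbit is zero, that is, $\omega(c,\lambda)=0$.

\begin{lemma}\label{persist}
Suppose that $T_\lambda$, $\lambda\in\Lambda(V)$, has a periodic orbit that avoids $x_0,\dots,x_n$ and whose visit vector satisfies $\omega(c,V)=0$. Then this orbit persists on a neighborhood of $\lambda$ in $V$.
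\end{lemma}

\begin{proof}
For $\mu\in V$ close to $\lambda$, a point of the orbit has the same itinerary during one period. Its total displacement is $\omega(c,\mu)=0$.
\end{proof}

Theorem A is trivial for $n=1$. In the rest of the section $\pi$ is irreducible and $n\ge2$. It follows that $w_1>0>w_n$, that $\sigma(0)$ is interior, and that $\sigma(n)\ne n$.

Let $\delta$ be a positive integer vector, with associated integers $x_j$ and $w_i$. Then $T_\delta$ restricts to a permutation $P=P_\delta$ of $\{0,\dots,x_n-1\}$. A cycle of $P$, translated by $1/2$, is a periodic orbit of $T_\delta$ that avoids the points $x_j$ and has the same visit vector. Put $P(x_n)=x_n$, without counting this point as a cycle. The definition of $\sigma$ says that
\begin{equation}\label{ends}
x_j+w_j=P(x_{\sigma(j)})\quad(1\le j\le n),\qquad 0=P(x_{\sigma(0)}).
\end{equation}

Let $S$ be a union of cycles of $\sigma$ such that $\delta+b_S$ is positive. Put $x'_j=x_j+\one_S(j)$, and define $P'$ on $\{x'_0,\dots,x'_n-1\}$ by
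$$P'(m)=m+w_i\qquad\text{for }x'_{i-1}\le m<x'_i .$$
By Lemma \ref{kernel}, $P'$ is conjugate to $P_{\delta+b_S}$ by a translation.

Let $D=\{1,\dots,x_n-1\}$. Outside $D$, the domains of $P$ and $P'$ contain at most the points $0$ and $x_n$, and these are sent into $D$ because $w_1>0>w_n$. Hence the first return maps $P_D$ and $P'_D$ to $D$ have as many cycles as $P$ and $P'$, respectively.

For an interior index $j$, let $\tau(j)$ be the first interior index among $\sigma(j),\sigma^2(j),\dots$. Let $\tau_S$ be the permutation of $D$ that sends $x_j$ to $x_{\tau(j)}$ for each interior $j\in S$, and fixes all other points.

\begin{lemma}\label{slide}
$P'_D=P_D\circ\tau_S$.
\end{lemma}

\begin{proof}
By \eqref{ends}, $P'(x_j)=P(x_{\sigma(j)})$ for $j\in S\setminus\{0\}$. On the rest of its domain $P'$ agrees with $P$.

Suppose that $m\in D$ is not of the form $x_j$ with $j\in S$. If $P(m)\neq0$, both return maps send $m$ to $P(m)$. If $P(m)=0$, then $m=x_{\sigma(0)}$. So $0\notin S$, and both return maps send $m$ to $P(0)$.

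Now let $j\in S$ be interior. Put $j'=\sigma(j)$ if $\sigma(j)\ne n$, and $j'=\sigma(n)$ otherwise. Then $P'$ carries $x_j$ to $P(x_{j'})$, either in one step or by way of $x_n$. If $j'$ is interior, then $j'=\tau(j)$. Moreover $j'\ne\sigma(0)$, so $P(x_{j'})\in D$ and $P'_D(x_j)=P_D(x_{\tau(j)})$. If $j'=0$, then $\tau(j)=\sigma(0)$ and $P'_D(x_j)=P(0)=P_D(x_{\sigma(0)})$.
\end{proof}

Call $\delta$ \emph{merged} if, for every interior $j$, the points $x_j$ and $x_{\tau(j)}$ lie on the same cycle of $P_\delta$.

\begin{lemma}\label{merged}
If $\delta$ is merged and $P_\delta$ has $k$ cycles, then the visit vector $c$ of each cycle satisfies $\Omega c=\Omega\delta/k$.
\end{lemma}

\begin{proof}
Let $\col(m)$ denote the cycle of $P$ through $m$. Apply Lemma \ref{slide} with $S=\{0,\dots,n\}$. In this case $P'(m)=P(m-1)+1$, so the cycles of $P'$ are the sets $C+1$, where $C$ is a cycle of $P$. Both $P_D$ and $\tau_S$ preserve $\col$, the latter because $\delta$ is merged. Hence $P'_D$ preserves $\col$, and $\col$ is constant on each set $(C+1)\cap D$.

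In other words, $\col(m+1)$ is a function of $\col(m)$ for $0\le m\le x_n-2$. Since $\col(w_1)=\col(0)$ and $w_1>0$, the sequence $\col(m)$ is purely periodic, with distinct values within a minimal period. So the cycles of $P$ are the residue classes modulo $k$ in its domain. In particular, $k$ divides every $w_i$.

By \eqref{ends} we now have $x_j\equiv x_{\sigma(j)}\pmod k$ for all $j$. Thus each set $S_a=\{j:x_j\equiv a \pmod k\}$ is a union of cycles of $\sigma$. Let $c_a$ be the visit vector of the residue class $a$. Then
$$c_{a-1}(i)=\#\{m\equiv a:\ x_{i-1}<m\le x_i\}=c_a(i)+b_{S_a}(i).$$
By Lemma \ref{kernel}, $\Omega c_a$ does not depend on $a$. The result follows from $\sum_ac_a=\delta$.
\end{proof}

\noindent{\it Proof of Theorem A}. The set in question is open by definition. Let $U\subset\Lambda(V)$ be non-empty and open. Choose a generic $\lambda\in U$ and $\epsilon>0$ such that $U$ contains every $\mu\in V$ with $\|\mu-\lambda\|_\infty\le2\epsilon$. Fix
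$$L>(\|\lambda\|_1+n\epsilon)/\epsilon .$$
Rational points are dense in $V$. So there are $\delta\in V\cap\Z^n$ and a positive integer $Q$ such that $\|\delta/Q-\lambda\|_\infty\le\epsilon$, and such that $\omega(c,\delta)\neq0$ for each of the finitely many $c\in\Z^n$ with $\|c\|_1\le L$ and $\omega(c,\lambda)\ne0$.

Suppose first that $P_\delta$ has a cycle of length at most $L$, with visit vector $c$. Then $\omega(c,\delta)=0$, hence $\omega(c,\lambda)=0$, and hence $\omega(c,V)=0$ by genericity. Lemma \ref{persist} gives a persistent periodic orbit at $\delta/Q\in U$.

Otherwise the number of cycles of $P_\delta$ is at most $\|\delta\|_1/L<\epsilon Q$. If $\delta$ is not merged, some cycle $S$ of $\sigma$ has two interior indices $p,p'$ for which $x_p$ and $x_{p'}$ lie on different cycles of $P_\delta$. The family is Morse, so $b_S\in V$ and $\tau_S$ is the transposition of $x_p$ and $x_{p'}$. By Lemma \ref{slide}, replacing $\delta$ by $\delta+b_S$ lowers the number of cycles by one.

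Repeat this operation as long as possible. There are fewer than $\epsilon Q$ steps, and each changes every coordinate by at most $1$. So all the vectors obtained lie in $QU$, and in particular they are positive. The last one, $\delta'$, is merged.

Let $c$ be the visit vector of one of the $k$ cycles of $P_{\delta'}$. Lemma \ref{merged} and richness give
$$\omega(c,v)=-v\cdot\Omega c=-\tfrac1k\,\omega(v,\delta')=0\qquad\text{for all }v\in V.$$
By Lemma \ref{persist}, there is a persistent periodic orbit at $\delta'/Q\in U$.\cqd

\medskip

\noindent{\it Proof of Corollary \ref{forms}}. Let $\gamma$ be a regular closed leaf annihilated by $H$. Nearby forms with class in $H$ are exact and non-singular on an annulus around $\gamma$. They have closed leaves homotopic to $\gamma$, which proves openness.

For density, perturb a given form $\theta$ so that its zeros are non-degenerate and its class lies in no proper rational subspace of $H$. Then add small multiples of $d\chi_z$, where $\chi_z$ is a bump function equal to $1$ near the zero $z$, so that no leaf joins two distinct zeros. Suppose that $\theta$ has a center, a homoclinic loop or a regular closed leaf. In each case it has a regular closed leaf, since one side of a loop at a simple saddle is foliated by such leaves. The integral of $\theta$ over this leaf is zero, so $H$ annihilates it.

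In the remaining case the foliation is minimal. Choose a short transverse arc whose endpoints lie on distinct leaves that are not separatrices. Let $\Sigma$ consist of these endpoints and the zeros of $\theta$. The first return map to the arc is an IET $T_\lambda$ with irreducible permutation $\pi$. We use the standard correspondence between the two objects \cite{Ve,Vi}:
\begin{itemize}
\item the cycles of $\sigma$ correspond to the points of $\Sigma$, with two interior indices for a saddle and one for an endpoint;
\item the lengths identify $H^1(M,\Sigma;\R)$ with $\R^n$ over $\Q$, and $\pm\omega$ is the pull-back of the cup product on $H^1(M;\R)$;
\item if $\zeta$ is a small closed form that vanishes near the zeros of $\theta$, then the return map of $\theta+\zeta$ is $T_{\lambda+[\zeta]}$.
\end{itemize}
Let $V$ be the preimage of $H$ in $H^1(M,\Sigma;\R)$. It contains $\ker\Omega$, so $(\pi,V)$ is a rich Morse family. Represent the classes $v\in V$ by forms $\zeta_v$ as above, depending linearly on $v$. By Theorem A, there are arbitrarily small $v$ for which $\theta+\zeta_v$ has a regular closed leaf that persists as $v$ varies in $V$. This leaf is annihilated by $H$.\cqd

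\section{Rauzy induction}

We now check that the class of Morse families is closed under the operations of Rauzy induction.

\begin{lemma}\label{blocks}
Let $(\pi,V)$ be a Morse family, and suppose that $\pi$ preserves $\{1,\dots,k\}$ with $1\le k<n$. Let $\pi_1,\pi_2$ be the two blocks of $\pi$, and let $V_1,V_2$ be the corresponding coordinate projections of $V$. Then $(\pi_1,V_1)$ and $(\pi_2,V_2)$ are Morse families.
\end{lemma}

\begin{proof}
Label the indices of the two blocks by $0,\dots,k$ and $k,\dots,n$, and let $\sigma_1,\sigma_2$ be their Veech permutations. We have $\sigma=\sigma_1$ on $\{0,\dots,k\}$ and $\sigma=\sigma_2$ on $\{k+1,\dots,n\}$, with the single exception $\sigma(\pi^{-1}(k))=\sigma_2(k)$.

Thus the cycles of $\sigma$ that avoid $k$ are the cycles of $\sigma_1$ and $\sigma_2$ that avoid $k$. They keep their interior indices, and their vectors $b_S$ project to the corresponding vectors of the blocks. The cycle of $\sigma$ through $k$ is the union of the cycles of $\sigma_1$ and $\sigma_2$ through $k$. The index $k$ is interior for $\pi$ but not for the blocks, so each of these two cycles has at most one interior index.
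\end{proof}

Let $\pi$ be irreducible with $n\ge2$, and put $\beta=\pi^{-1}(n)<n$. Consider the first return map of $T_\lambda$ to
$$[0,\ x_n-\min(\lambda_n,\lambda_\beta)).$$
If $\lambda_n\ne\lambda_\beta$, this is a step of \emph{Rauzy induction}, and the result is an irreducible IET of $n$ intervals.

If $\lambda_n=\lambda_\beta$, we say that there is a \emph{tie}. The return map then has lengths $\lambda_1,\dots,\lambda_{n-1}$. Its permutation is given by $\pi'(\beta)=\pi(n)$ and $\pi'(i)=\pi(i)$ for $i\neq\beta$.

To describe its Veech permutation $\sigma'$, note that $\sigma(\beta)=n$. Let $\bar\sigma$ be $\sigma$ with $n$ deleted from its cycle, so that $\bar\sigma(\beta)=\sigma(n)$. In the image of the return map, the interval $\beta$ takes the place of the interval $n$, and its former left endpoint becomes the right end of the domain. Substituting in the definition of $\sigma'$ gives
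\begin{equation}\label{tie}
\sigma'=(\beta-1\ \ n-1)\circ\bar\sigma ,
\end{equation}
where the first factor is a transposition.

\begin{lemma}\label{tielemma}
Let $(\pi,V)$ be a Morse family with $\lambda_n=\lambda_\beta$ on all of $V$. Let $V'$ be the image of $V$ under deletion of the last coordinate. Then $(\pi',V')$ is a Morse family.
\end{lemma}

\begin{proof}
By \eqref{tie}, a cycle $S$ of $\sigma$ that contains neither $\beta-1$ nor $n-1$ yields the cycle $S\setminus\{n\}$ of $\sigma'$. The interior indices are unchanged and $b_S$ is sent to $b_{S\setminus\{n\}}$. It suffices to show that every other cycle of $\sigma'$ has at most one interior index. Observe that $n-1$ is interior for $\pi$ but not for $\pi'$.

If $\beta-1$ and $n-1$ lie on one cycle of $\sigma$, that cycle splits in two, and at most one interior index remains in total.

Suppose that they lie on different cycles, and let $S$ be either of them. Since $\beta$ and $n$ lie on a common cycle,
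$$b_S(n)-b_S(\beta)=\one_S(\beta-1)-\one_S(n-1)\ne0 .$$
So $b_S\notin V$, and $S$ has at most one interior index. The two cycles are joined into a cycle with at most $1+1-1=1$ interior index.
\end{proof}

\begin{lemma}\label{step}
Let $(\pi,V)$ be a Morse family. Consider a step of Rauzy induction that occurs for some $\lambda\in\Lambda(V)$. Let $\pi'$ be the new permutation and let $V'$ be the image of $V$ under the linear change of lengths. Then $(\pi',V')$ is a Morse family.
\end{lemma}

\begin{proof}
This is the known invariance of the singularities under Rauzy induction, and it can be read from \eqref{tie}. Subdivide one interval at the point
$$x_{\beta-1}+w_\beta\in I_n\quad\text{if }\lambda_n>\lambda_\beta,\qquad x_{n-1}-w_\beta\in I_\beta\quad\text{if }\lambda_n<\lambda_\beta .$$
The subdivision adds a fixed interior index to $\sigma$, and the Rauzy step becomes a tie for the subdivided map. The transposition in \eqref{tie} attaches the new index to the cycle of $\beta-1$ in the first case, and to the cycle of $n-1$ in the second. One index of the resulting cycle ceases to be interior. We obtain a bijection $S\mapsto S'$ between the cycles of $\sigma$ and those of $\sigma'$, which preserves the number of interior indices.

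Adding $b_S$ to $\lambda$ does not change $w_\beta$. So the subdivision point moves together with the points of the cycle to which it is attached. Therefore $b_S$ is sent to $b_{S'}$.
\end{proof}

\section{Stability of invariant components}

We will use two published facts.
\begin{itemize}
\item[(a)] If $\pi$ is irreducible, $n\ge2$, and Rauzy induction applied to $T_\lambda$ never meets a tie, then $T_\lambda$ has no connections and is minimal \cite{Ke,Vi}.
\item[(b)] The invariant $\SAF$ is additive over invariant unions of intervals and vanishes on periodic components. It is unchanged by passing to the first return map to a finite union of intervals that meets every orbit \cite{Ar}.
\end{itemize}
Call a non-empty open set $U\subset\Lambda(V)$ \emph{good} if the decomposition is constant on $U$ and, at generic points of $U$, all minimal components have non-zero invariant. A non-empty open subset of a good set is good.

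\medskip

\noindent{\it Proof of Theorem B}. We show by induction on $n$ that every non-empty open set $U\subset\Lambda(V)$ contains a good set. For $n=1$ the map is the identity and $U$ is good. Let $n\ge2$.

Suppose first that $\pi$ is reducible. By Lemma \ref{blocks}, the induction hypothesis applies to the two blocks. The projections $V\to V_1$ and $V\to V_2$ are open, and they send generic points to generic points. Shrinking $U$ twice, we may assume that both of its projections are good. Then $U$ is good.

Next suppose that $\pi$ is irreducible and that, for some generic $\lambda\in U$, Rauzy induction meets a tie after finitely many steps. The steps before the tie are determined by strict inequalities, so they are the same on a neighborhood $U_0\subset U$ of $\lambda$. The tie is a rational linear equation satisfied by $\lambda$, so it holds on all of $V$.

By Lemmas \ref{step} and \ref{tielemma}, we get a Morse family $(\pi',V')$ on $n-1$ intervals and a rational isomorphism $\phi:V\to V'$ with the following property. For $\mu\in U_0$, the map $T_{\phi(\mu)}$ is the first return map of $T_\mu$ to a subinterval that meets every orbit, and the return itineraries do not depend on $\mu$. As in \cite[Section 5]{NPT}, the components of $T_\mu$ are exactly the towers over the components of $T_{\phi(\mu)}$, and they have the same types. The levels of these towers are obtained by translations that depend linearly on $\mu$. By (b), corresponding components have the same invariant. The induction hypothesis gives a good subset of $\phi(U_0)$, and its preimage is good.

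In the remaining case $\pi$ is irreducible and no generic $\lambda\in U$ ever meets a tie. By (a), $T_\lambda$ is minimal for all generic $\lambda\in U$, so the decomposition is constant on $U$. If $\SAF(T_\lambda)=0$ for one such $\lambda$, then the family is rich by \eqref{saf}. Theorem A then gives a non-empty open subset of $U$ on which there are periodic orbits. This subset contains generic points, which is a contradiction. So $U$ is good, and the induction is complete.

Finally, let the family be rich with $\pi$ irreducible, and let $U$ be good. Theorem A gives $n_{\rm per}\ge1$ on $U$. By \eqref{saf} and (b), the invariants of the minimal components add up to zero at every generic point of $U$. None of them is zero, so $n_{\rm min}\ne1$.\cqd

\section{Existence result}

It remains to prove Theorem C. The obstruction to periodic orbits is the quadratic form of a spin structure \cite{Jo}, which here amounts to the sign of a permutation. Let $\pi=(6,5,4,3,2,1)$. Then $\sigma$ has a single cycle, with five interior indices, and
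$$(\Omega a)_i=\sum_{j>i}a_j-\sum_{j<i}a_j .$$
If $\Omega a=0$, subtracting consecutive coordinates gives $a_{i+1}=-a_i$, and then $(\Omega a)_1=-a_1=0$. So $\omega$ is non-degenerate. For $a\in\Z^6$ define
$$q(a)=\sum_ia_i+\sum_{i<j}a_ia_j \pmod 2 .$$
We have $q(a+b)\equiv q(a)+q(b)+\omega(a,b)$. If $a$ has $t$ odd coordinates, then $q(a)\equiv t(t+1)/2$.

\begin{lemma}\label{parity}
The visit vector $c$ of any periodic orbit of any $T_\lambda$ satisfies $q(c)\equiv1$.
\end{lemma}

\begin{proof}
List the points of the orbit in increasing order. The map $T_\lambda$ keeps the order of two points in the same $I_i$ and reverses the order of two points in different intervals. So it permutes the orbit with $\sum_{i<j}c_ic_j$ inversions. This permutation is a single cycle of length $\sum_ic_i$, so its number of inversions is congruent to $\sum_ic_i-1$ modulo $2$.
\end{proof}

\noindent{\it Proof of Theorem C}. Let $V$ be spanned by
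$$v_1=(1,1,1,1,2,2),\qquad v_2=(1,-1,0,2,-1,1),\qquad v_3=(1,0,1,4,1,2).$$
It contains the positive vector $v_1$. We compute
$$\Omega v_1=(7,5,3,1,-2,-6),\qquad \Omega v_2=(1,1,2,0,-1,-1),$$
and hence $\omega(v_2,v_1)=\omega(v_3,v_1)=\omega(v_3,v_2)=0$. The family is therefore rich.

Modulo $2$ the three vectors are
$$(1,1,1,1,0,0),\qquad(1,1,0,0,1,1),\qquad(1,0,1,0,1,0).$$
These are linearly independent and $q$ vanishes on each of them. It follows that $q$ vanishes on $\Z v_1+\Z v_2+\Z v_3$, and that this lattice has odd index in $V\cap\Z^6$. So $q$ vanishes on $V\cap\Z^6$. Moreover $\dim V=3$ and $\omega$ is non-degenerate, so $V$ is its own $\omega$-orthogonal.

Suppose that $\lambda\in\Lambda(V)$ is generic and that $T_\lambda$ has a periodic orbit with visit vector $c$. From $\omega(c,\lambda)=0$ we get $\omega(c,V)=0$, and so $c\in V\cap\Z^6$. Thus $q(c)\equiv0$, contrary to Lemma \ref{parity}.\cqd

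\begin{thebibliography}{99}

\bibitem{Ar} P. Arnoux, \emph{\'Echanges d'intervalles et flots sur les surfaces}, Monogr. Enseign. Math. 29 (1981), 5--38.

\bibitem{AY} P. Arnoux and J.-C. Yoccoz, \emph{Construction de diff\'eomorphismes pseudo-Anosov}, C. R. Acad. Sci. Paris 292 (1981), 75--78.

\bibitem{Bo} M. Boshernitzan, \emph{Rank two interval exchange transformations}, Ergodic Theory Dynam. Systems 8 (1988), 379--394.

\bibitem{DN} C. Danthony and A. Nogueira, \emph{Measured foliations on nonorientable surfaces}, Ann. Sci. \'Ecole Norm. Sup. 23 (1990), 469--494.

\bibitem{DSS} K. Drach, L. Staresinic and S. van Strien, \emph{Topological prevalence of finite type interval translation maps}, arXiv:2605.00186.

\bibitem{Dy} I. Dynnikov, \emph{The geometry of stability regions in Novikov's problem on the semiclassical motion of an electron}, Russian Math. Surveys 54 (1999), 21--59.

\bibitem{DS} I. Dynnikov and A. Skripchenko, \emph{Minimality of interval exchange transformations with restrictions}, J. Mod. Dyn. 11 (2017), 219--248.

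\bibitem{HW} W. P. Hooper and B. Weiss, \emph{Rel leaves of the Arnoux--Yoccoz surfaces}, Selecta Math. 24 (2018), 875--934.

\bibitem{Jo} D. Johnson, \emph{Spin structures and quadratic forms on surfaces}, J. London Math. Soc. 22 (1980), 365--373.

\bibitem{Ke} M. Keane, \emph{Interval exchange transformations}, Math. Z. 141 (1975), 25--31.

\bibitem{Mc} C. McMullen, \emph{Teichm\"uller geodesics of infinite complexity}, Acta Math. 191 (2003), 191--223.

\bibitem{MP} W. Meeks and J. Patrusky, \emph{Representing homology classes by embedded circles on a compact surface}, Illinois J. Math. 22 (1978), 262--269.

\bibitem{No} A. Nogueira, \emph{Almost all interval exchange transformations with flips are nonergodic}, Ergodic Theory Dynam. Systems 9 (1989), 515--525.

\bibitem{NPT} A. Nogueira, B. Pires and S. Troubetzkoy, \emph{Orbit structure of interval exchange transformations with flip}, Nonlinearity 26 (2013), 525--537.

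\bibitem{Ve} W. Veech, \emph{Gauss measures for transformations on the space of interval exchange maps}, Ann. of Math. 115 (1982), 201--242.

\bibitem{Vi} M. Viana, \emph{Ergodic theory of interval exchange maps}, Rev. Mat. Complut. 19 (2006), 7--100.

\bibitem{Zo} A. Zorich, \emph{A problem of Novikov on the semiclassical motion of an electron in a uniform almost rational magnetic field}, Russian Math. Surveys 39 (1984), 287--288.

\end{thebibliography}

\end{document}
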